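\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\boldsymbol X}
\newcommand{\by}{\boldsymbol Y}
\newcommand{\bz}{\boldsymbol Z}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\TH}{T^{\mathrm{H}}}
\newcommand{\THc}{T^{\mathrm{H,cond}}}
\newcommand{\hTH}{\hat T^{\mathrm{H}}}
\newcommand{\hTHc}{\hat T^{\mathrm{H,cond}}}
\newcommand{\asconv}{\overset{\mathrm{a.s.}}{\to}}

\title{A classification of invariant multivariate extensions of\\ Azadkia--Chatterjee's coefficient}
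\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Azadkia--Chatterjee coefficient is unchanged by increasing transformations of its scalar response. This paper determines which invariances are possible for a vector response $\by\in\R^d$. Let $G$ be any group of smooth transformations of $\R^d$ that contains the changes of units. We prove that a consistently estimable, $G$-invariant measure that equals one exactly under functional dependence exists if and only if the coordinates split into two sets, with $G$ acting on the first by permutations and coordinatewise monotone maps, and on the second by polynomials of bounded degree. Necessity holds for arbitrary measurable estimators. For sufficiency, we construct a coefficient that counts the sample hyperplanes separating the responses of neighbouring observations. Provided only that $\by$ is not constant, i) it converges almost surely; ii) its limit characterizes independence, conditional independence and functional dependence; and iii) it is asymptotically standard normal under independence after studentization. A randomized version costs $O(n(\log n)^2)$ beyond the neighbour search, in every fixed dimension. If the order of the coordinates is also required to be irrelevant, exactly two maximal groups remain: the coordinatewise monotone group and the affine group.
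\end{abstract}

\section{Introduction}\label{sec:intro}

Quantifying the dependence between random quantities is one of the oldest problems in statistics, and invariance has always been part of it. Pearson's correlation does not depend on the units of measurement. Spearman's $\rho$ and Kendall's $\tau$ are unchanged by increasing transformations. \citet{renyi} went further and asked for invariance under all Borel bijections.

\citet{chatterjee21} set three criteria for a coefficient: (a) it should be simple; (b) it should consistently estimate a measure that is $0$ exactly under independence and $1$ exactly under functional dependence; and (c) it should have a simple null distribution. His rank coefficient, whose limit goes back to \citet{dss}, meets them without distributional assumptions. \citet{ac} extended it to vector predictors and to conditional dependence. Both coefficients have a scalar response, and depend on it only through ranks.

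For a vector response $\by$ there are now many extensions. If no invariance is required, one can encode $\by$ as a real number by a Borel isomorphism \citep{survey}. The more natural constructions differ largely in what they leave unchanged. Those of \citet{af} and \citet{hlw} are invariant under increasing transformations of each coordinate. The latter satisfies (a)--(c), and characterizes conditional independence, for every nonconstant $\by$. A second line of work uses the geometry of $\R^d$, through kernels \citep{dgs,hds} or balls \citep{gklm,chc}. Radial kernels and balls give measures that are invariant under isometries, but change when a single coordinate is rescaled. Whitening repairs this, as it does for distance correlation \citep{degr}, at the price of a moment assumption.

These constructions do not say how much invariance can be had. \citet{ms} showed that invariance under all bijections conflicts with weak continuity. That is no obstacle here, because criterion (b) already rules out weak continuity \citep{bd}. The relevant requirement is that the measure can be estimated, and so we ask: \emph{for which groups of transformations of the response is there an invariant coefficient satisfying Chatterjee's criteria, with no distributional assumption?}

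We answer this question for every group of smooth transformations that contains the changes of units. Such a coefficient exists if and only if the coordinates of $\by$ can be divided into two sets. Coordinates in the first set may be rescaled in any monotone way and permuted, but never combined with other coordinates. Those in the second set may be combined, but only through polynomials of bounded degree. For any other group, criterion (b) alone already fails. For the admissible groups we give one explicit coefficient with all the properties just listed for that of \citet{hlw}. It includes a fully affine invariant extension of the Azadkia--Chatterjee coefficient that needs no moments, density or continuity.

Section~\ref{sec:prelim} lists the properties under study, and Section~\ref{sec:class} states the classification. Section~\ref{sec:coef} constructs the coefficient, Section~\ref{sec:normal} gives its null distribution, and Section~\ref{sec:alg} discusses computation and monotonicity. The proofs are in Sections~\ref{sec:oracle} and~\ref{sec:conv}.

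\medskip
\noindent{\bf Notations.} We write $[d]=\{1,\dots,d\}$, $e_1,\dots,e_d$ for the standard basis, and $y_k$ or $Y_k$ for the $k$-th coordinate of $y$ or $\by$. Smooth means $C^\infty$. Convergence in $C^1$ means locally uniform convergence of maps and of their first derivatives. The law of $\by$ is $\mu$. A statistic that is undefined on a given sample is set to zero.

\section{Invariant coefficients: preliminaries and property discussions}\label{sec:prelim}

Let $\by\in\R^d$, $\bz\in\R^q$ and $\bx\in\R^p$ be random vectors. A \emph{measure} $T$ assigns a number $T(\by,\bz)\in[0,1]$ to each law of $(\by,\bz)$ under which $\by$ is not almost surely constant. For $d=1$, the measure of \citet{ac} is
\begin{equation}\label{eq:ac}
T^{\mathrm{AC}}(Y,\bz)=\frac{\int\var(\pr(Y\ge y\mid\bz))\,d\mu(y)}{\int\var(\one\{Y\ge y\})\,d\mu(y)}.
\end{equation}
It has the following properties, where $G$ is the group of increasing bijections of $\R$.
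\begin{enumerate}
\item[(P1)] $T(\by,\bz)=0$ if and only if $\by$ and $\bz$ are independent, and $T(\by,\bz)=1$ if and only if $\by$ is almost surely a function of $\bz$.
\item[(P2)] $T(\by,(\bx,\bz))\ge T(\by,\bx)$, with equality if and only if $\by$ and $\bz$ are conditionally independent given $\bx$.
\item[(P3)] $T(g(\by),\bz)=T(\by,\bz)$ for every $g\in G$.
\end{enumerate}
A measure that satisfies (P3) is called \emph{$G$-invariant}. The least one would normally ask is that $G$ contain the \emph{changes of units}
\[
y\mapsto(a_1y_1+b_1,\dots,a_dy_d+b_d),\qquad a_k>0,\ b_k\in\R.
\]

\begin{definition}
A measure $T$ is \emph{estimable} if there are measurable, possibly randomized, statistics $T_n$ of $n$ i.i.d.\ observations such that $T_n\to T(\by,\bz)$ in probability whenever $\by$ is not almost surely constant.
\end{definition}

No rate, uniformity or continuity is required, and $T_n$ need not be invariant. Neither (P1) nor estimability restricts $G$ by itself. The measure with values $0$, $1$ and $1/2$ under independence, functional dependence and all other laws satisfies (P1). The indicator of dependence is estimable \citep{gg}. Both are invariant under all Borel bijections.

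\section{A classification of the possible invariances}\label{sec:class}

\begin{definition}\label{def:op}
A group $G$ of transformations of $\R^d$ is \emph{ordinal--polynomial} if there are a set $O\subseteq[d]$ and an integer $m$ with the following property. Write $y'=(y_k)_{k\in O}$ and $y''=(y_k)_{k\notin O}$. Then every $g\in G$ has the form
\[
g(y',y'')=(g'(y'),g''(y'')),
\]
where $g'$ permutes the coordinates and applies a strictly monotone function to each, and $g''$ is a polynomial map of degree at most $m$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d,q\ge1$, and let $G$ be a group of smooth diffeomorphisms of $\R^d$ that contains the changes of units. The following are equivalent.
\begin{enumerate}
\item[i)] There is an estimable $G$-invariant measure that equals one if and only if $\by$ is almost surely a function of $\bz$.
\item[ii)] $G$ is ordinal--polynomial.
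\item[iii)] There is a measure satisfying (P1)--(P3), together with a $G$-invariant coefficient that converges to it almost surely and, after studentization, is asymptotically standard normal under independence. Both limits hold whenever $\by$ is not almost surely constant.
\end{enumerate}
\end{theorem}

Often the order in which the coordinates are listed should not matter either. The answer then becomes shorter.

\begin{corollary}\label{cor:two}
Suppose that $G$ also contains the permutations of the coordinates. Then i)--iii) hold if and only if either all elements of $G$ are affine, or all are permutations composed with coordinatewise monotone maps.
\end{corollary}

In particular, affine invariance is attainable, and it cannot be supplemented by a single nonaffine smooth transformation.

\begin{example}[Removing a trend]
Let $d=2$, and suppose that the measure should not change when a trend in $Y_1$ is subtracted from $Y_2$. The corresponding group consists of the maps $(a_1y_1+b,\ a_2y_2+f(y_1))$. If $f$ ranges over the polynomials of degree at most $m$, an invariant coefficient exists, whatever the value of $m$. If $f$ ranges over all polynomials, none exists. \hfill$\blacksquare$
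\end{example}

\begin{example}[Ordinal coordinates]
Suppose that $G$ contains one nonaffine rescaling of $y_k$, such as $\operatorname{arsinh}(y_k)$. This map and its inverse cannot both be polynomial, so ii) forces $k\in O$. Then $G$ can contain neither $y_j\mapsto y_j-y_k$ nor $y_k\mapsto y_k-y_j$ for $j\ne k$. Applied to every $k$, this shows that the invariance obtained by \citet{hlw} cannot be enlarged by any smooth map, apart from permutations and reversals of coordinates. Mixed groups are possible: a response may be treated as ordinal in some coordinates and affinely in the others. \hfill$\blacksquare$
\end{example}

\subsection{Some intuitions for the proof of Theorem~\ref{thm:main}}

Necessity follows from two results. The first is purely geometric, and says that there is only one way to fail to be ordinal--polynomial.

\begin{theorem}\label{thm:alt}
Let $G$ be as in Theorem~\ref{thm:main}. If $G$ is not ordinal--polynomial, then there are $j\ne k$ such that
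\begin{equation}\label{eq:shear}
\text{for every smooth $f$, the shear } y\mapsto y+f(y_k)e_j\text{ is a $C^1$ limit of elements of }G.
\end{equation}
\end{theorem}

The second says that such a group cannot tell noise from its absence.

\begin{theorem}\label{thm:obstruction}
Let $G$ be as in Theorem~\ref{thm:main} and satisfy \eqref{eq:shear}. Let $T$ be an estimable $G$-invariant measure that equals one whenever $\by$ is a function of $\bz$. Then $T(\by,\bz)=1$ for some model
\[
\by=\gamma(\bz)+\varepsilon e_j,\qquad\varepsilon\sim\mathcal N(0,1)\text{ independent of }\bz,
\]
in which $\gamma$ is continuous and neither of $\by,\bz$ is a function of the other.
\end{theorem}

The ability to shrink the noise is not in itself the problem. A change of units already brings $\by=(Z,\varepsilon)$ arbitrarily close to $(Z,0)$, yet three observations tell the two models apart. With all shears available, the imitation works in both directions and in total variation. A sample from a noisy curve looks like a sample from a rapidly oscillating noiseless curve. Conversely, a sample from a randomly chosen noiseless curve looks like one with very little noise. A Baire category argument then forces an estimable measure to give both the same value.

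Category arguments for testability appear in \citet{dp}, \citet{boeken} and \citet{sutherland}, and hiding randomness at fine scales is the idea behind the hardness theorem of \citet{sp}. Our laws are singular, so we apply these ideas in a space of priors rather than a space of laws. The proof of Theorem~\ref{thm:alt} decomposes vector fields under diagonal scalings. This device is familiar from the study of polynomial automorphisms \citep{al,az}.

\section{A hyperplane coefficient}\label{sec:coef}

We now construct the coefficient in iii). For a scalar response, a difference of ranks essentially counts the observations that separate two points. In $\R^d$ one can count instead the hyperplanes through $d$ observations that separate them. Such counts go back to the interdirections of \citet{randles}, and \citet{bddk} used them as an affine invariant distance for regression. For a general law the hyperplanes can carry mass, so we also subdivide each of them.

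Let $A$ be an affine space of dimension $r\ge1$, and let $w_1,\dots,w_r\in A$ be affinely independent. Write $A_l$ for the affine hull of $w_1,\dots,w_l$, and put $A_{r+1}=A$. The \emph{hyperplane partition} of $A$ with \emph{anchors} $w_1,\dots,w_r$ has $2r+1$ cells:
\[
\{w_1\},\qquad\text{and the two halves of }A_{l+1}\setminus A_l\text{ for }l=1,\dots,r.
\]
If the anchors are affinely dependent, or $r=0$, the partition has the single cell $A$. On the real line the cells are $(-\infty,w_1)$, $\{w_1\}$ and $(w_1,\infty)$.

Fix Borel maps $v_b:\R^d\to\R^{d_b}$, $b\in[B]$, called \emph{blocks}, such that $(v_1,\dots,v_B)$ is injective. The affine invariant coefficient uses the single block $v_1(y)=y$. The coordinatewise one uses the $d$ blocks $v_k(y)=y_k$. For each $b$, partition the smallest affine subspace that carries $v_b(\by)$, using as anchors i.i.d.\ copies of $v_b(\by)$, drawn independently for different blocks. Pull these partitions back to $\R^d$, and let $\mathcal C$ be their common refinement. This is a random finite partition of a set of full $\mu$-measure. Define
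\[
\rho_\mu(y,\tilde y):=\pr(y\text{ and }\tilde y\text{ lie in different cells of }\mathcal C).
\]

Let $\by^{\bx}$ be a conditionally independent copy of $\by$ given $\bx$, and put $D(\bx):=\E\rho_\mu(\by,\by^{\bx})$. Let $\theta:=\E\rho_\mu(\by_1,\by_2)$ be its value for constant $\bx$, where $\by_1,\by_2$ are independent copies of $\by$. Our measures are
\[
\TH(\by,\bz):=1-\frac{D(\bz)}{\theta}\qquad\&\qquad\THc(\by,\bz\mid\bx):=1-\frac{D(\bx,\bz)}{D(\bx)}.
\]
They have the form of the kernel measures of \citet{dgs} and \citet{hds}, with a kernel $1-\rho_\mu$ that depends on $\mu$. If $d=1$, $v_1(y)=y$ and $Y$ has a continuous distribution function $F$, then $\rho_\mu(y,\tilde y)=|F(y)-F(\tilde y)|$ and $\TH$ equals \eqref{eq:ac}.

\begin{theorem}\label{thm:pop}
The measure $\TH$ is well defined and satisfies (P1) and (P2). If $\by$ is not almost surely a function of $\bx$, then $\THc\in[0,1]$. It equals zero if and only if $\by$ and $\bz$ are conditionally independent given $\bx$, and equals one if and only if $\by$ is almost surely a function of $(\bx,\bz)$.
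\end{theorem}

The main step is a Cramér--Wold theorem that uses only the hyperplanes through sample points and holds for every law (Lemma~\ref{lem:cw}).

Now let $(\bx_i,\by_i,\bz_i)_{i\le n}$ be an i.i.d.\ sample, and let $\mu_n$ be the empirical law of the responses. We allow two definitions of $\hat\rho_{ij}$. The \emph{complete} version is $\hat\rho_{ij}:=\rho_{\mu_n}(\by_i,\by_j)$. The \emph{randomized} version draws $m_n$ independent partitions with anchors from $\mu_n$, where $m_n/\log n\to\infty$, and records the fraction that separate $\by_i$ from $\by_j$. Let $M_{\bz}(i)$ be the index of the Euclidean nearest neighbour of $\bz_i$, with ties broken independently and uniformly at random. Define $M_{\bx}$ and $M_{(\bx,\bz)}$ in the same way. With $\hat\theta:=\frac1{n(n-1)}\sum_{i\ne j}\hat\rho_{ij}$, the coefficients are
\[
\hTH:=1-\frac{\sum_i\hat\rho_{i,M_{\bz}(i)}}{n\hat\theta}\qquad\&\qquad
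\hTHc:=1-\frac{\sum_i\hat\rho_{i,M_{(\bx,\bz)}(i)}}{\sum_i\hat\rho_{i,M_{\bx}(i)}}.
\]

\begin{theorem}\label{thm:as}
For both versions, $\hTH\asconv\TH$ if $\by$ is not almost surely constant, and $\hTHc\asconv\THc$ if $\by$ is not almost surely a function of $\bx$.
\end{theorem}

\section{Asymptotic normality under independence}\label{sec:normal}

Write $M=M_{\bz}$, and let $N_i:=|\{l:M(l)=i\}|$. Define
\[
\alpha_n:=\frac1n\sum_i\one\{M(M(i))=i\}\qquad\&\qquad\beta_n:=\frac1n\sum_i(N_i-1)^2.
\]
The null variance has the same structure as in \citet{hlw} and \citet{chc}. We estimate it by
\[
\hat\sigma_n^2:=\frac{\hat\Gamma_1(1+\alpha_n)+\hat\Gamma_2\beta_n}{\hat\theta^2},
\]
where
\[
\hat\Gamma_2:=\frac1{n-2}\sum_{i=1}^{n-2}\hat\rho_{i,i+1}\hat\rho_{i,i+2}-\hat\theta^2\qquad\&\qquad
\hat\Gamma_1:=\frac1{n-1}\sum_{i=1}^{n-1}\hat\rho_{i,i+1}^2-\hat\theta^2-2\hat\Gamma_2.
\]

\begin{theorem}\label{thm:clt}
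Suppose that $\by$ is not almost surely constant and is independent of $\bz$. Then, for both versions,
\[
\sqrt n\,\hTH/\hat\sigma_n\overset{d}{\to}\mathcal N(0,1).
\]
\end{theorem}

Under every law with nonconstant $\by$ we have $\hat\sigma_n^2=O_{\pr}(1)$, by Lemmas~\ref{lem:nn} and~\ref{lem:unif} below. Hence the one-sided Wald test based on this statistic is also consistent against every fixed alternative.

\section{Algorithmic implementation and additional discussions}\label{sec:alg}

Given the anchors of one block, take $w_1$ as origin and complete $w_2-w_1,\dots,w_r-w_1$ to a basis. The cell of a point is determined by the position and sign of its last nonzero coordinate. Labelling the whole sample therefore costs $O(n)$ for fixed blocks, and the contribution to $\hat\theta$ follows from the cell counts. With $m_n=\lceil(\log n)^2\rceil$, the randomized versions of $\hTH$, $\hTHc$ and $\hat\sigma_n$ need $O(n(\log n)^2)$ arithmetic operations beyond the neighbour search. For the affine invariant coefficient the count is $O(d^2n(\log n)^2)$ when $n\ge d$. The algorithm of \citet{hlw} needs $O(n(\log n)^d)$.

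In Gaussian models the affine invariant measure has a closed form.

\begin{proposition}[Monotonicity under Gaussian models]\label{prop:gauss}
Use the single block $v_1(y)=y$. Let $(\by,\bz)$ be jointly Gaussian, with $\by$ nonsingular and with canonical correlations $c_1,\dots,c_d$, padded with zeros if necessary. If $u$ is uniform on the unit sphere of $\R^d$, then
\[
\TH=1-\frac{\E\arccos\big\{(1+d\sum_kc_k^2u_k^2)/(1+d)\big\}}{\arccos\{1/(1+d)\}}.
\]
\end{proposition}

Thus $\TH$ increases with each canonical correlation. In particular, it is nondecreasing in $\eta\ge0$ in a Gaussian model $\by=\eta H\bz+\boldsymbol\varepsilon$ with independent nonsingular noise, in every dimension.

We close with the scope of Theorem~\ref{thm:main}. Its necessity part concerns smooth transformations, although it applies to any larger group through its smooth subgroup. It also uses consistency at singular laws, as Chatterjee's criteria demand. We do not classify the invariances that become possible when consistency is required only on a smaller model.

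\section{Oracle analysis}\label{sec:oracle}

This section contains the population and geometric arguments.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:cw}
Let $\mu$ be a probability measure on $\R^r$ that is not carried by a hyperplane, and let $\nu\ll\mu$ be a finite signed measure. If $\nu$ vanishes on every cell of the hyperplane partition for $\mu^r$-almost all anchors, then $\nu=0$.
\end{lemma}

\begin{proof}
We first prove a spherical statement by induction on $s\ge1$. Let $\mu$ be a finite measure on the unit sphere of an $s$-dimensional Euclidean space $E$, not carried by a proper subspace, and let $\nu\ll\mu$ be finite and signed. For linearly independent $w_1,\dots,w_{s-1}$, put $L_l=\operatorname{span}(w_1,\dots,w_l)$, with $L_0=\{0\}$ and $L_s=E$. Suppose that, for $\mu^{s-1}$-almost every such tuple, $\nu$ vanishes on both halves of each $L_l\setminus L_{l-1}$. We claim that
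\begin{equation}\label{eq:half}
\nu(\{y:u\cdot y>0\})=0\quad\text{for Lebesgue-almost every }u\in E.
\end{equation}
For $s=1$ this is the hypothesis. Let $s\ge2$.

First, $\nu$ has no atoms. An atom would be an atom of $\mu$, and would occur as $w_1$ in a set of independent tuples of positive measure. The hypothesis for $l=1$ excludes this.

Second, fix $w_1$, remove the points $\pm w_1$, project onto $w_1^\perp$ and normalize. The image of $\mu$ is not carried by a proper subspace of $w_1^\perp$. For $l\ge2$, the halves of $L_l\setminus L_{l-1}$ are the preimages of the corresponding halves in $w_1^\perp$. By Fubini's theorem and the induction hypothesis, for $\mu$-almost every $w$,
\begin{equation}\label{eq:perp}
\nu(\{y:u\cdot y>0\})=0\quad\text{for almost every }u\in w^\perp.
\end{equation}

Third, let $u_1,u_2$ be independent standard Gaussian vectors in $E$, and let $\omega(y)$ be the polar angle of $(u_1\cdot y,u_2\cdot y)$. Almost surely, it is defined for $\mu$-almost all $y$. Let $\sigma$ be the image of $\nu$ under $\omega$. Since $\nu$ has no atoms, $|\nu|^2$-almost every pair $y,\tilde y$ is linearly independent, and for such a pair $\pr(\omega(y)=\omega(\tilde y))=0$. Hence $\sigma$ almost surely has no atoms. The function
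\[
H(t):=\sigma((t,t+\pi))
\]
on the circle is then continuous and of bounded variation, with $dH=\sigma(\cdot+\pi)-\sigma$.

For fixed $w$, consider $u=(u_2\cdot w)u_1-(u_1\cdot w)u_2$. Given $u_1\cdot w$ and $u_2\cdot w$, this is a nondegenerate Gaussian vector in $w^\perp$. The two half-spaces $\{\pm u\cdot y>0\}$ correspond under $\omega$ to the two open half-circles with endpoint $\omega(w)$. By \eqref{eq:perp} and Fubini's theorem, almost surely
\[
H(\omega(w))=H(\omega(w)+\pi)=0\quad\text{for $\mu$-almost every }w.
\]
As $\nu\ll\mu$, this shows that $H=0$ almost everywhere with respect to $|dH|$. Therefore $d(H^2)=2H\,dH=0$. So $H^2$ is constant, and since it has a zero, $H\equiv0$. In particular $\nu(\{u_2\cdot y>0\})=H(0)=0$ almost surely, which is \eqref{eq:half}.

To prove the lemma, apply the claim with $s=r+1$, after mapping $y$ to $(1,y)/\|(1,y)\|$. We obtain $\nu(\{u\cdot y>t\})=0$ for almost all $(u,t)$. For almost every $u$, the image of $\nu$ under $y\mapsto u\cdot y$ is thus zero. The Fourier transform of $\nu$ is continuous and vanishes almost everywhere, so $\nu=0$.
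\end{proof}

\begin{lemma}\label{lem:total}
If a closed subspace of $L^2(\mu)$ almost surely contains the indicators of all cells of $\mathcal C$, then it equals $L^2(\mu)$.
\end{lemma}

\begin{proof}
Let $f$ be orthogonal to the subspace, and put $d\nu=f\,d\mu$. Fix typical anchors for the blocks $2,\dots,B$ and cells $C_2,\dots,C_B$ of their partitions. The signed measure
\[
E_1\mapsto\nu(v_1\in E_1,\ v_2\in C_2,\dots,v_B\in C_B)
\]
is absolutely continuous with respect to the law of $v_1(\by)$, and vanishes on the cells of almost every hyperplane partition. It is zero by Lemma~\ref{lem:cw}, or trivially if $v_1(\by)$ is constant. Now fix a Borel set $E_1$ and repeat the argument for the second block, and so on. In the end $\nu$ vanishes on all sets $\{v_1\in E_1,\dots,v_B\in E_B\}$. These form a $\pi$-system, which generates the Borel sets because $(v_1,\dots,v_B)$ is injective. Hence $f=0$.
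\end{proof}

\subsection{Proofs of Theorem~\ref{thm:pop} and Proposition~\ref{prop:gauss}}

\begin{proof}[Proof of Theorem~\ref{thm:pop}]
Write $\E_{\mathcal C}$ for the expectation over the partition. Conditional independence gives
\begin{equation}\label{eq:D}
1-D(\bx)=\E_{\mathcal C}\sum_{C\in\mathcal C}\E\big[\pr(\by\in C\mid\bx)^2\big].
\end{equation}
Consequently,
\begin{align*}
D(\bx)&=\E_{\mathcal C}\sum_C\E\,\var(\one_C(\by)\mid\bx),\\
D(\bx)-D(\bx,\bz)&=\E_{\mathcal C}\sum_C\E\big(\pr(\by\in C\mid\bx,\bz)-\pr(\by\in C\mid\bx)\big)^2.
\end{align*}
If the first quantity is zero, apply Lemma~\ref{lem:total} to the subspace of all $f$ with $f(\by)=\E(f(\by)\mid\bx)$. It follows that $\by$ is almost surely a function of $\bx$. If the second is zero, apply it to the subspace of all $f$ with $\E(f(\by)\mid\bx,\bz)=\E(f(\by)\mid\bx)$. This gives conditional independence. Both converses are immediate. Taking $\bx$ constant shows that $\theta>0$ for nonconstant $\by$, and that $D(\bz)\le\theta$, with equality exactly under independence. All the assertions follow.
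\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Invertible affine maps send hyperplane partitions to hyperplane partitions. We may therefore assume that $\by\sim\mathcal N(0,I)$ and that the cross-covariance of $\by$ and $\by^{\bz}$ is $\operatorname{diag}(c_k^2)$. Only the two open half-spaces have positive probability. Their unit normal $u$, given a random sign, is uniform and depends only on the differences of the anchors. Their offset is $t=u\cdot\bar w$, where $\bar w$ is the mean of the anchors. So $t\sim\mathcal N(0,1/d)$ is independent of $u$. Given $u$, the centred Gaussian variables $u\cdot\by-t$ and $u\cdot\by^{\bz}-t$ have correlation $c=(1+d\sum_kc_k^2u_k^2)/(1+d)$. Their signs differ with probability $\arccos(c)/\pi$. This gives $D(\bz)$, and setting all $c_k=0$ gives $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alt}}

We write a vector field as $V=\sum_jV_j\partial_j$, and its image under $g$ as $g_*V$, so that $(g_*V)(g(y))=Dg(y)V(y)$. Equip the smooth fields with locally uniform convergence of all derivatives. Let $\fg$ be the closed linear span of the \emph{generators}
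\[
g_*\partial_j,\quad g_*(y_j\partial_j)\qquad(g\in G,\ j\in[d]).
\]
Each generator is complete, and its flow $\phi_t$ lies in $G$. The space $\fg$ is $G$-invariant. Differentiating $(\phi_t)_*V$ at $t=0$ shows that $\fg$ is closed under brackets with generators. By continuity it is a Lie algebra.

\paragraph{Reduction to a statement about $\fg$} The time-one map of a complete field $V\in\fg$ is a $C^1$ limit of elements of $G$. To see this, fix a compact set and approximate $V$ by a finite sum $V^1+\dots+V^s$ of multiples of generators, with flows $\phi^1,\dots,\phi^s$. If the approximation is good enough, the flow of the sum exists up to time one on the compact set and is $C^1$-close there to that of $V$. By the Lie--Trotter formula, applied to the flows and to their variational equations, its time-one map is the $C^1$ limit on that set of $(\phi^1_{1/N}\circ\dots\circ\phi^s_{1/N})^N\in G$.

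Suppose that for some $j\ne k$ we have $y_k^m\partial_j\in\fg$ for all $m$. Then \eqref{eq:shear} holds for polynomial $f$, and for all smooth $f$ by the Weierstrass theorem. Otherwise, since $\fg$ is closed under differentiation, there is $m_0$ such that
\begin{equation}\label{eq:noshear}
y_k^m\partial_j\notin\fg\qquad\text{for all }j\ne k\text{ and }m\ge m_0.
\end{equation}
We assume \eqref{eq:noshear} and prove that $G$ is ordinal--polynomial.

\paragraph{Extraction of monomials} If $V\in\fg$ and $x\in\R^d$, the field $y\mapsto V(x+ty)$ belongs to $\fg$ for $t>0$, by invariance under changes of units. Its derivatives in $t$ at zero therefore belong to $\fg$. These are multiples of the homogeneous Taylor components of $V$ at $x$.

Call $\alpha-e_j$ the \emph{weight} of the monomial field $y^\alpha\partial_j$. Diagonal scalings act on fields of different weights by different characters. Hence the part of each Taylor component with a given weight also lies in $\fg$. If $\alpha_j=0$, then $y^\alpha\partial_j$ is the only monomial field of its weight. So if $V\in\fg$ and $\partial^\alpha V_j\not\equiv0$, then
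\begin{align}
\alpha_j=0&\quad\Longrightarrow\quad y^\alpha\partial_j\in\fg,\label{eq:F1}\\
\alpha_j\ge1&\quad\Longrightarrow\quad y^{\alpha-e_j}\textstyle\sum_lc_ly_l\partial_l\in\fg\ \text{ for some constants with }c_j\ne0.\label{eq:F2}
\end{align}

\paragraph{Splitting of $\fg$} By \eqref{eq:noshear} and \eqref{eq:F1}, $\partial_k^{m_0}V_j\equiv0$ for all $V\in\fg$ and $j\ne k$. Define
\[
O:=\{k:\ y_k^m\partial_k\in\fg\text{ for all }m\}.
\]
Suppose that $m>m_0$ and $\partial_k^mV_k\not\equiv0$ for some $V\in\fg$. The field $y_k^{m-1}\sum_lc_ly_l\partial_l$ from \eqref{eq:F2} must have $c_l=0$ for $l\ne k$, so $y_k^m\partial_k\in\fg$. If this happens for arbitrarily large $m$, then $k\in O$. After enlarging $m_0$, we thus also have $\partial_k^{m_0}V_k\equiv0$ for all $V\in\fg$ and $k\notin O$.

Next let $k\in O$ and $j\ne k$. The identities
\[
[y_k^m\partial_k,\ y_k\partial_j]=y_k^m\partial_j\qquad\&\qquad\operatorname{ad}(y_j\partial_k)^m(y_k^m\partial_k)=m!\,y_j^m\partial_k,
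\]
together with \eqref{eq:noshear}, show that neither $y_k\partial_j$ nor $y_j\partial_k$ lies in $\fg$. By \eqref{eq:F1}, $\partial_kV_j\equiv\partial_jV_k\equiv0$ for all $V\in\fg$.

Let $\fo$ be the space of all smooth fields $\sum_{k\in O}f_k(y_k)\partial_k$. Polynomials are dense, so $\fo\subseteq\fg$. We have shown that
\[
\fg=\fo\oplus\ff,
\]
where $\ff$ is a finite-dimensional Lie algebra of polynomial fields in the variables $y''$.

\paragraph{Splitting of $G$} Let $g\in G$. If $k\in O$ and $f$ has compact support, then $g_*(f(y_k)\partial_k)$ vanishes on a nonempty open set. Its component in $\ff$ is polynomial and hence zero. The fields $f(y_k)\partial_k$ span a dense subspace of $\fo$, so $g_*\fo\subseteq\fo$. The same holds for $g^{-1}$, so $g_*\fo=\fo$. As $\ff$ is the centralizer of $\fo$ in $\fg$, we also have $g_*\ff=\ff$. Applying both identities to the constant fields shows that $Dg$ is block diagonal, that is, $g=(g'(y'),g''(y''))$.

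Fix $k\in O$ and a point $x'$. The hypersurface $S=g'(\{y_k=x_k\})$ is the zero set of $g'_*((y_k-x_k)\partial_k)\in\fo$, so it is a product of subsets of $\R$. Freezing all but one coordinate of a curve in $S$ therefore gives another curve in $S$. It follows that the tangent space of $S$ at $g'(x')$ is spanned by coordinate vectors. Thus $Dg'(x')$ permutes the coordinate hyperplanes, and has exactly one nonzero entry in each row and column. By continuity, the positions of these entries do not depend on $x'$. So $g'$ has the form required in Definition~\ref{def:op}.

\paragraph{Triangular form of $\ff$} From now on all indices lie outside $O$. Being finite-dimensional, $\ff$ is spanned by the projections of the generators, which are complete. A finite-dimensional Lie algebra of smooth fields generated by complete fields consists of complete fields \citep[Chapter~IV, Theorem~III]{palais}. Hence every field in $\ff$ is complete.

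Suppose that $U=y_k\sum_lc_ly_l\partial_l\in\ff$. Then $c_k=0$, since otherwise the equation $\dot y_k=c_ky_k^2$ has solutions that blow up. For $l\ne k$ we then have $[y_k^m\partial_l,U]=c_ly_k^{m+1}\partial_l$. Starting from $\partial_l\in\ff$ and using \eqref{eq:noshear}, we get $c_l=0$. So $U=0$, and \eqref{eq:F2} gives
\begin{equation}\label{eq:lin}
\partial_k\partial_jV_j\equiv0\qquad\text{for all }V\in\ff\text{ and all }j,k.
\end{equation}

Write $k\preceq j$ if $y_k\partial_j\in\ff$. This relation is reflexive. It is transitive because $[y_k\partial_j,y_j\partial_l]=y_k\partial_l$ for distinct indices. By \eqref{eq:F1}, $V_j$ involves only variables $y_k$ with $k\preceq j$. We claim that
\begin{equation}\label{eq:class}
k\preceq j\preceq k\quad\Longrightarrow\quad\partial_l\partial_kV_j\equiv0\ \text{ for all }V\in\ff\text{ and all }l.
\end{equation}
If $k=j$ or $l=j$, this is \eqref{eq:lin}. Otherwise, a failure of \eqref{eq:class} gives $y_ky_l\partial_j\in\ff$ by \eqref{eq:F1}. The bracket $[y_j\partial_k,y_ky_l\partial_j]\in\ff$ then has $k$-th component $-y_ky_l$, contradicting \eqref{eq:lin}.

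So $V_j$ is a linear function of the variables equivalent to $y_j$, plus a polynomial in strictly earlier variables. Let $m_1\ge2$ bound the degrees of the fields in $\ff$, and assign to $y_j$ the degree $\kappa_j:=m_1^{|\{k:k\preceq j\}|}$. In this grading $V_j$ has degree at most $\kappa_j$, so no $V\in\ff$ raises the degree of a polynomial. Let $\mathcal V$ be the space of polynomials of degree at most $\max_j\kappa_j$ in this grading. It is finite-dimensional, contains the coordinate functions, and is invariant under $\ff$.

\paragraph{Boundedness of the degrees} For $g\in G$, $V\in\ff$ and $f\in\mathcal V$, we have $V(f\circ g'')=((g''_*V)f)\circ g''$. Hence the space $\mathcal V\circ g''$, of dimension $N=\dim\mathcal V$, is also invariant under $\ff$. In particular, $\partial_j$ and $y_j\partial_j$ act on it. The relation $[\partial_j^m,y_j\partial_j]=m\partial_j^m$ shows that every positive power of $\partial_j$ has trace zero there. So $\partial_j$ is nilpotent, and $\partial_j^N=0$ on $\mathcal V\circ g''$. The components of $g''$ belong to this space. They are therefore polynomials of degree less than $N$ in each variable, and $N$ does not depend on $g$. \qed

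\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:two}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly iii) implies i). Theorems~\ref{thm:alt} and~\ref{thm:obstruction} show that i) implies ii).

Assume ii). The constant $1$ and the components of all the maps $g''$, $g\in G$, span a finite-dimensional space of polynomials. This space contains the coordinates of $y''$ and is invariant under composition with each $g''$. Choose a basis $1,p_1,\dots,p_N$. Use the blocks $y_k$ for $k\in O$, and, if $O\ne[d]$, the block $v(y)=(p_1(y''),\dots,p_N(y''))$. Each $g\in G$ permutes the former blocks and transforms them monotonically, and it acts on $v$ by an invertible affine map. These operations preserve hyperplane partitions. Therefore
\[
\rho_{g_*\mu}(g(y),g(\tilde y))=\rho_\mu(y,\tilde y)
\]
for every $\mu$, including $\mu_n$. So $\TH$ and the complete versions of $\hTH$ and $\hat\sigma_n$ are $G$-invariant. Theorems~\ref{thm:pop}, \ref{thm:as} and~\ref{thm:clt} now give iii).
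\end{proof}

The law of $v(\by)$ is typically singular even when $\by$ has a density. This is one reason why Lemma~\ref{lem:cw} is needed for arbitrary laws.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Both kinds of group are ordinal--polynomial. Conversely, if an ordinal--polynomial group contains all permutations, then $O=[d]$ or $O=\emptyset$. In the second case, suppose that the largest degree in $G$ is $m\ge2$, attained by a component $g_1=\sum_\beta c_\beta y^\beta$ of $g\in G$. For every permutation $\pi$ and all $a_l>0$, the function
\[
\sum_\beta c_\beta a^\beta\prod_lg_{\pi(l)}^{\beta_l}
\]
is a component of an element of $G$. The monomials $a^\beta$ are linearly independent, so every product with $c_\beta\ne0$ has degree at most $m$. Choose such a $\beta$ with $|\beta|=m$, and choose $\pi$ with $\pi(l)=1$ for some $l$ with $\beta_l>0$. That product has degree greater than $m$, a contradiction. Hence $G$ is affine.
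\end{proof}

\section{Convergence analysis}\label{sec:conv}

\subsection{Proof of Theorem~\ref{thm:obstruction}}

\noindent{\bf Notations.} A \emph{prior} is a Borel probability measure $\Pi$ on the laws $P$ of $(\by,\bz)$. Write $\Pi^{(n)}:=\int P^{\otimes n}d\Pi(P)$, and let $g_*\Pi$ be the prior obtained by replacing $\by$ with $g(\by)$. Let $\mathcal M$ be the set of priors for which every $\Pi^{(n)}$ has a Lebesgue density. The individual laws $P$ may be singular. Equip $\mathcal M$ with the metric
\[
\sum_{n\ge1}2^{-n}\|\Pi^{(n)}-\tilde\Pi^{(n)}\|_{\mathrm{TV}}.
\]

\begin{lemma}\label{lem:baire}
Let $T$ be estimable, and put $\Phi(\Pi):=\int T(P)\,d\Pi(P)$. The restriction of $\Phi$ to any nonempty closed subset of $\mathcal M$ has a point of continuity.
\end{lemma}

\begin{proof}
The space $\mathcal M$ is complete. Indeed, along a Cauchy sequence the $n$-sample laws converge in total variation, and their limits are consistent, exchangeable and absolutely continuous. By the theorems of Kolmogorov and de Finetti, they come from a unique prior.

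If $\Pi\in\mathcal M$, then $\Pi^{(2)}(\by_1=\by_2)=0$, so $\by$ is nonconstant for $\Pi$-almost every $P$. Truncate $T_n$ to $[0,1]$ and average over its randomization, obtaining a measurable function $t_n$. Then $T(P)=\lim_n\int t_n\,dP^{\otimes n}$. So $T$ is measurable, and $\Phi(\Pi)=\lim_n\int t_n\,d\Pi^{(n)}$ by dominated convergence. Thus $\Phi$ is a pointwise limit of continuous functions on a complete metric space, and Baire's theorem applies.
\end{proof}

For $\Pi\in\mathcal M$, let $K(\Pi)$ be the closed convex hull of $\{g_*\Pi:g\in G\}$.

\begin{lemma}\label{lem:hull}
If $\tilde\Pi\in K(\Pi)$, then $K(\tilde\Pi)\subseteq K(\Pi)$. Under \eqref{eq:shear}, $K(\Pi)$ contains the prior obtained from $\Pi$ by replacing $Y_j$ with $aY_j+f(Y_k)$, where $a>0$ and $f$ is an independent random smooth function.
\end{lemma}

\begin{proof}
Each $g_*$ is an affine isometry of $\mathcal M$. So $K(\Pi)$ is $G$-invariant, which gives the first claim.

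Suppose that diffeomorphisms $g_m$ converge to a diffeomorphism $\phi$ in $C^1$. By the inverse function theorem, $g_m^{-1}$ and its Jacobian converge pointwise to $\phi^{-1}$ and its Jacobian. Scheffé's lemma then shows that the images of a continuous $n$-sample density converge in $L^1$. Approximation in $L^1$ extends this to all densities. Hence $\phi\mapsto\phi_*\Pi$ is continuous, and \eqref{eq:shear} gives the second claim for deterministic $f$. The smooth functions are separable in the $C^1$ topology, so a mixture over random $f$ is a limit of finite mixtures.
\end{proof}

We now construct two priors. Let $f_0,f_1,\dots,f_d$ be independent copies of the random entire function $\sum_{s\ge0}\zeta_st^s/s!$, where the $\zeta_s$ are i.i.d.\ uniform on $[-1,1]$. Its values at any $n$ distinct points have a joint density: given $\zeta_n,\zeta_{n+1},\dots$, they are an invertible affine function of $\zeta_0,\dots,\zeta_{n-1}$.

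Let $\bz$ be uniform on $[0,1]^q$, and put $U=|2Z_1-1|$. The prior $\Pi_0$ draws $f_1,\dots,f_d$ and returns the law given by
\[
Y_l=f_l(U)\quad(l\ne j),\qquad Y_j=f_j(Y_k).
\]
The prior $\Pi_1$ is defined in the same way, except that $Y_j=f_j(Y_k)+\varepsilon$ with independent standard normal noise. In a sample, the $U_i$ are almost surely distinct. Given the $\bz_i$, the coordinates $l\ne j$ of the responses therefore have a joint density. So the $Y_{i,k}$ are distinct, and the $j$-th coordinates have a conditional density as well. Hence $\Pi_0,\Pi_1\in\mathcal M$.

\paragraph{Proof that $\Pi_0\in K(\Pi_1)$} Start from $\Pi_1$ and replace $Y_j$ by $aY_j+f_0(Y_k)$. The $j$-th coordinates of an $n$-sample become
\[
f_0(Y_{i,k})+a\big(f_j(Y_{i,k})+\varepsilon_i\big),\qquad i\in[n].
\]
Condition on everything except $f_0$. This vector is then a translate of $(f_0(Y_{i,k}))_{i\le n}$, which has a density, and the translation tends to zero as $a\to0$. By continuity of translation in $L^1$ and dominated convergence, the $n$-sample law tends to $\Pi_0^{(n)}$ in total variation, for every $n$. Lemma~\ref{lem:hull} gives the claim.

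\paragraph{Proof that $\Pi_1\in K(\Pi_0)$} Let $\chi_N$ be smooth, supported in $(0,1)$, and equal to one on $[1/N,1-1/N]$. Start from $\Pi_0$ and add to $Y_j$ the quantity
\[
\sum_{s\in\mathbb Z}\eta_s\chi_N(NY_k-s),
\]
where the $\eta_s$ are independent standard normal variables, drawn once for the whole sample. The $Y_{i,k}$, $i\in[n]$, have a joint density. So, with probability tending to one as $N\to\infty$, the numbers $NY_{i,k}$ lie in distinct intervals $[s+1/N,s+1-1/N]$. Given any sample with this property, the added quantities are i.i.d.\ standard normal. Thus the $n$-sample law tends to $\Pi_1^{(n)}$ in total variation, and Lemma~\ref{lem:hull} gives the claim.

\paragraph{Conclusion} By Lemma~\ref{lem:hull}, $K(\Pi_0)=K(\Pi_1)=:K$. The finite mixtures of the priors $g_*\Pi_0$ are dense in $K$. They are carried by laws under which $\by$ is a function of $\bz$, so $\Phi=1$ on them. The finite mixtures of the priors $g_*\Pi_1$ are also dense in $K$, and by invariance $\Phi=\Phi(\Pi_1)$ on them. Lemma~\ref{lem:baire} forces $\Phi(\Pi_1)=1$. Hence $T(P)=1$ for $\Pi_1$-almost every $P$.

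Under such a law, $\by$ is not a function of $\bz$ because of the noise. Nor is $\bz$ a function of $\by$, because replacing $Z_1$ by $1-Z_1$ preserves the joint law. \qed

\subsection{Proof of Theorem~\ref{thm:as}}

This subsection and the next adapt the nearest neighbour arguments of \citet{ac}, \citet{dgs} and \citet{hlw}. Write $\rho_{ij}:=\rho_\mu(\by_i,\by_j)$.

\begin{lemma}\label{lem:nn}
For every law of $\bz$: i) $\sup_n\E N_1^s<\infty$ for every $s>0$; and ii) $f(\bz_1)-f(\bz_{M(1)})\to0$ in probability for every measurable $f$.
\end{lemma}

\begin{proof}
Part ii) is Lemma~11.7 of \citet{ac}. By their Lemma~11.4, the number of $l$ with $M(l)=1$ and $\bz_l\ne\bz_1$ is bounded by a constant depending only on $q$. If exactly $J\ge1$ other points equal $\bz_1$, the number of them that choose index $1$ is conditionally binomial with parameters $(J,1/J)$. Its moment generating function is at most $\exp(e^t-1)$. This proves i).
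\end{proof}

\begin{lemma}\label{lem:unif}
For both versions, $\max_{i\ne j}|\hat\rho_{ij}-\rho_{ij}|\asconv0$. Consequently $\hat\theta\asconv\theta$.
\end{lemma}

\begin{proof}
Almost surely, for large $n$, the sample and the population have the same affine hull in each block. We may therefore build the partitions with the population hulls. Let $L$ be the total number of anchors. The complete $\hat\rho_{ij}$ is an average of indicators over $n^L$ tuples of indices. All but a fraction $O(1/n)$ of these tuples have distinct entries outside $\{i,j\}$. So its conditional mean given $\by_i,\by_j$ is $\rho_{ij}+O(1/n)$. Changing any other observation changes it by at most $L/n$. By the bounded difference inequality, it deviates from its conditional mean by more than $t$ with probability at most $2e^{-2nt^2/L^2}$.

By Hoeffding's inequality, the randomized version differs from the complete one by more than $t$ with probability at most $2e^{-2m_nt^2}$. Both bounds remain summable after multiplication by $n^2$, and the Borel--Cantelli lemma proves the first claim. The second follows from the strong law for $U$-statistics.
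\end{proof}

By Lemma~\ref{lem:unif} and Theorem~\ref{thm:pop}, it suffices to show that $S_n:=\sum_i\rho_{i,M(i)}$ satisfies $S_n/n\asconv D(\bz)$. The same statement then applies with $\bx$ or $(\bx,\bz)$ as predictor.

Put $p_C(z):=\pr(\by\in C\mid\bz=z)$. Conditioning on the predictors and the tie-breaking gives
\[
1-\E S_n/n=\E_{\mathcal C}\sum_C\E\big[p_C(\bz_1)p_C(\bz_{M(1)})\big].
\]
The number of cells is bounded. Lemma~\ref{lem:nn}~ii), dominated convergence and \eqref{eq:D} therefore give $\E S_n/n\to D(\bz)$.

Realize the tie-breaking for each $i$ by an independent uniform priority ordering $\tau_i$ of the indices. Replace $(\by_i,\bz_i,\tau_i)$ by an independent copy. The term of $S_n$ with index $l\ne i$ can change only if $M(l)=i$ before or after the replacement. So $S_n$ changes by at most $1+N_i+N_i'$, where $N_i'$ has the law of $N_i$. By Lemma~\ref{lem:nn}~i), the Doob martingale differences of $S_n$ are bounded in $L^4$. Burkholder's inequality gives $\E|S_n-\E S_n|^4=O(n^2)$, and the Borel--Cantelli lemma completes the proof. \qed

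\subsection{Proof of Theorem~\ref{thm:clt}}

For a symmetric array $a$, put
\[
\Lambda(a):=\sum_ia_{i,M(i)}-\frac1{n-1}\sum_{i\ne j}a_{ij}.
\]
Then $n\hat\theta\,\hTH=-\Lambda(\hat\rho)$. Define $h(y):=\E\rho_\mu(y,\by)-\theta$ and $\rho^0(y,\tilde y):=\rho_\mu(y,\tilde y)-h(y)-h(\tilde y)-\theta$, and let
\[
\Gamma_1:=\E\rho^0(\by_1,\by_2)^2\qquad\&\qquad\Gamma_2:=\E h(\by)^2.
\]

\paragraph{Positivity of $\Gamma_1$} Let $\psi(y)$ be the vector of cell indicators of $y$, regarded as a square integrable function of the anchors. It takes values in a separable Hilbert space, and $1-\rho_\mu(y,\tilde y)=\langle\psi(y),\psi(\tilde y)\rangle$. Hence $-\rho^0$ is the inner product of the centred vectors, and $\Gamma_1$ is the squared Hilbert--Schmidt norm of the covariance operator of $\psi(\by)$. That operator has trace $1-(1-\theta)=\theta>0$. So $\Gamma_1>0$.

\paragraph{Analysis of $\Lambda(\hat\rho-\rho)$} Let $\delta$ be the array $\hat\rho-\rho$ minus its off-diagonal average, so that $\Lambda(\hat\rho-\rho)=\sum_i\delta_{i,M(i)}$. This array is jointly exchangeable and independent of $M$. By Lemma~\ref{lem:unif} and boundedness, $\epsilon_n:=\E\delta_{12}^2\to0$. Since the entries sum to zero,
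\[
0=2\epsilon_n+4(n-2)\E\delta_{12}\delta_{13}+(n-2)(n-3)\E\delta_{12}\delta_{34}.
\]
As $|\E\delta_{12}\delta_{13}|\le\epsilon_n$, we get $\E\delta_{12}\delta_{34}=O(\epsilon_n/n)$. At most $\sum_i(1+N_i)^2$ ordered pairs of edges $\{i,M(i)\}$ share a vertex, and at most $n^2$ are disjoint. Lemma~\ref{lem:nn} therefore gives $\E\Lambda(\hat\rho-\rho)^2=O(n\epsilon_n)=o(n)$.

\paragraph{Analysis of $\Lambda(\rho)$} We have
\[
\Lambda(\rho)=\sum_i\xi_i-\frac1{n-1}\sum_{i\ne j}\rho^0(\by_i,\by_j),\qquad\xi_i:=\rho^0(\by_i,\by_{M(i)})+h(\by_{M(i)})-h(\by_i).
\]
The second term has second moment $2n\Gamma_1/(n-1)=O(1)$. Given $M$, the $\xi_i$ are centred and bounded by $4$. The terms $\rho^0$ of different unordered pairs are orthogonal to each other and to the terms $h$. Hence
\[
s_n^2:=\var\Big(\sum_i\xi_i\ \Big|\ M\Big)=n\{\Gamma_1(1+\alpha_n)+\Gamma_2\beta_n\}\ge n\Gamma_1.
\]
Join $i$ and $l$ when $\{i,M(i)\}$ and $\{l,M(l)\}$ meet. Given $M$, this is a dependency graph for the $\xi_i$, of degree at most $2\Delta$, where $\Delta:=\max_iN_i$.

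We use Theorem~2.7 of \citet{cs}. Suppose that $n$ centred variables have a dependency graph of degree at most $J$, third absolute moments at most $b^3$, and a sum of variance one. Then the Kolmogorov distance from that sum to $\mathcal N(0,1)$ is at most $75J^{10}nb^3$. Here the conditional distance for $\sum_i\xi_i/s_n$ is thus $O(\Delta^{10}/\sqrt n)$. By Lemma~\ref{lem:nn}, $\E\Delta^{10}\le(n\E N_1^{40})^{1/4}=O(n^{1/4})$. Combining these bounds, $\Lambda(\hat\rho)/s_n\overset d\to\mathcal N(0,1)$.

\paragraph{Studentization} We have $\Gamma_2=\E\rho_{12}\rho_{13}-\theta^2$ and $\Gamma_1=\E\rho_{12}^2-\theta^2-2\Gamma_2$. Lemma~\ref{lem:unif} and the strong law for finitely dependent stationary sequences give $\hat\Gamma_1\asconv\Gamma_1$ and $\hat\Gamma_2\asconv\Gamma_2$. Since $\alpha_n\le1$, $\beta_n=O_{\pr}(1)$ and $\Gamma_1>0$, it follows that $n\hat\theta^2\hat\sigma_n^2/s_n^2\to1$ in probability. Slutsky's theorem completes the proof. \qed

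\end{document}
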